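\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\re}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\App}{{\rm App}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Gelfand Numbers of Mixed-Norm Balls and of Embeddings between Mixed Besov Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a mixed-norm analogue of the Kashin--Gluskin theorem. One formula gives the order of the Gelfand numbers of $id:\ell_\theta^b(\ell_p^s)\to\ell_\sigma^b(\ell_q^s)$ for $1<p,\theta<\infty$, $1\le q,\sigma\le\infty$, all $b,s$ and $n\le bs/2$. On an explicit null set of exponents it holds up to a power of $\log b$, and we show that a logarithm can really occur there. If $p>\max(2,\theta)$, the optimal information is given by sparse $0$-$1$ matrices, and the rate can be $n^{-1+1/p}$ instead of the familiar $n^{-1/2}$. As a consequence we obtain a closed formula for the order of the Gelfand numbers of embeddings of the mixed Besov spaces $S^t_{p,\theta}B((0,1)^d)$ into $S^0_{q,\sigma}B((0,1)^d)$ and into $L_q((0,1)^d)$, for all but at most three values of $t$. In one exceptional family of exponents it is exact up to a power of $\log\log n$. The case $\theta=p$ contains a conjecture of V.~K.~Nguyen.
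\end{abstract}

\section{Introduction}

Let $F$ be a Banach space of functions which is embedded into a Banach space $G$. Suppose that we may evaluate $n$ linear functionals of an unknown $f$ in the unit ball of $F$, and process the results in any way. The smallest worst case error in $G$ equals, within a factor $2$, the Gelfand number $c_{n+1}$ of the embedding $\App:F\to G$, see \cite[Section 5.4]{TWW}. If only linear processing is admitted, one gets the approximation number $a_{n+1}$.

We study this problem for Besov spaces $S^t_{p,\theta}B(\Omega)$ of dominating mixed smoothness on $\Omega=(0,1)^d$, $d\ge2$, a basic model in multivariate approximation \cite{DTU}. For $\theta=p$ and $G=L_q(\Omega)$, Nguyen \cite{Ng} found the order of $c_n$ outside limiting cases and one range of small smoothness, for which he conjectured the answer. The assumption $\theta=p$ turns the wavelet levels into $\ell_p$-spaces, where the theorem of Kashin and Gluskin \cite{Gl} applies. For $\theta\neq p$ one needs the Gelfand numbers of
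\begin{equation}\label{id}
id:\ X=\ell_\theta^b(\ell_p^s)\ \longrightarrow\ Y=\ell_\sigma^b(\ell_q^s).
\end{equation}

These numbers have been studied since the work of Galeev \cite{Ga} and Izaak \cite{Iz}, mostly in the dual form of Kolmogorov widths. We translate the earlier results into our setting. Vasil'eva \cite{Va13,Va23} treated $1<p,\theta\le2$, and Dirksen and Ullrich \cite{DU} treated several cases with $\min(p,\theta)\le1$. Malykhin and Ryutin \cite{MR} described the exponents for which $c_{bs/2}(id)\asymp\|id\|$. They discovered that this relation can fail although it holds for the inner and the outer identity separately. A formula covering all exponents and all $n$ has, to our knowledge, been missing.

Our aim is to give such a formula for $1<p,\theta<\infty$ and to derive the consequences for function spaces. The results are stated in Section \ref{results}. Section \ref{spaces} recalls the function spaces and their discretization. The proofs are in Section \ref{proofs}.

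\medskip\noindent
{\bf Notation:} All spaces are real. We write $a_+=\max(a,0)$, $1/p+1/p'=1$ and $[b]=\{1,\dots,b\}$. A vector $x\in\re^{[b]\times[s]}$ consists of the blocks $x_1,\dots,x_b\in\re^s$, and its norm in $\ell_\theta^b(\ell_p^s)$ is $\|(\|x_j\|_p)_j\|_\theta$. The letter $j$ indexes blocks and $i$ indexes single coordinates. Constants in $\lesssim$ and $\asymp$ may depend on the exponents, on $t$, $d$ and on an auxiliary $\varepsilon$, but never on $b,s,n,k,l$.

\section{The main results}\label{results}

The $n$th Gelfand number of an operator $T:X\to Y$ is
\[
c_n(T)=\inf\{\|T|_M\|:\ M\subset X \text{ a closed subspace},\ {\rm codim}\,M<n\}.
\]
We denote the Kolmogorov numbers by $d_n$. In finite dimensions $d_n(T)=c_n(T')$. For this and the other standard properties of $s$-numbers see \cite[Chapter 11]{Pi}.

We begin with \eqref{id}. Put
\[
N=bs,\qquad r=N/n,\qquad m=n/s=b/r,\qquad w=\max(2,\theta).
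\]
For real $1\le k\le b$ and $1\le l\le s$ let
\[
\Phi_n(k,l)=\begin{cases}
r^{-1/2}\,s^{1/p-1/2}\,l^{1/2}\,k^{1/\theta}(b/k)^{(1/\theta-1/2)_+}&\text{if } p\le2,\\
0&\text{if } 2<p\le\theta,\\
r^{-1}b^{1/\theta}\min\big\{(kl/m)^{1/p},(kl/m)^{1/w}\big\}&\text{if } p>w,
\end{cases}
\]
and
\[
\Psi_n(k,l)=\max\big\{k^{1/\theta}l^{1/p},\,\Phi_n(k,l)\big\},\qquad
\Gamma_n=\max_{k,l}\ \frac{k^{1/\sigma}\,l^{1/q}}{\Psi_n(k,l)} .
\]
Here $k^{1/\theta}l^{1/p}$ is the norm of a sign vector with $l$ nonzero entries in each of $k$ blocks. The quantity $\Phi_n$ will turn out to be the cost of hiding such a vector from $n$ functionals.

\begin{theorem}\label{finite}
Let $1<p,\theta<\infty$ and $1\le q,\sigma\le\infty$. Then
\[
c_{n+1}\big(id:\ell_\theta^b(\ell_p^s)\to\ell_\sigma^b(\ell_q^s)\big)\asymp\Gamma_n,\qquad 1\le n\le bs/2,
\]
unless $p>w$, $\sigma>\theta$ and one of the following holds:
\begin{enumerate}
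\item[\rm(a)] $q\ge p$ and $\sigma=2$;
\item[\rm(b)] $q<p$, $s<b^{C}$ with $C=C(p,q)$, and $(1/\sigma,1/q)$ lies on one of the lines $\sigma=p$, $\sigma=w$, $q=w$, or on the line through $(1/\theta,1/p)$ and $(1/w,1/w)$.
\end{enumerate}
In these cases $\Gamma_n\lesssim c_{n+1}(id)\lesssim\Gamma_n\log^6(2b)$.
\end{theorem}

\begin{remark}
(i) We claim no novelty for $p,\theta\le2$ or for $2\le p\le\theta$, see \cite{Va13,Va23,MR}. These cases come out of the same proof.

(ii) The range $p>w$ has no scalar counterpart. For example, if in addition $q<p\le\sigma$ and $s\ge b^C$ with $C$ large, then
\[
c_{n+1}(id)\asymp s^{1/q-1/p}\min\big\{1,\ b^{1/\theta'}(n/s)^{-1/p'}\big\}.
\]
\end{remark}

The exception (a) cannot be removed. In that case $\Gamma_n\asymp b^{1/2-1/\theta}$ for $n\asymp bs$, whereas the following holds.

\begin{proposition}\label{log}
Let $1<\theta<2<p<\infty$, $q\ge p$, $\sigma=2$ and $s\ge b\ge2$. Then $c_{n+1}(id)\gtrsim b^{1/2-1/\theta}(\log b)^{1/p}$ for $n\le bs/2$.
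\end{proposition}

We turn to function spaces. Let $v=p$ if $p>\max(2,q)$, and $v=2$ otherwise. Put
\[
\delta=\frac1p-\frac1q,\qquad \Delta=\frac1\theta-\frac1\sigma,\qquad
\eta=\Big(\frac1p-\frac12\Big)_+,\qquad a=\Big(\frac1\theta-\frac1v\Big)_+ .
\]
For $t>\delta_+$ define
\begin{equation}\label{ab}
\begin{split}
\alpha&=\begin{cases}
t-\delta_+&\text{if } p\ge\min(2,q),\\
\min\big\{t-(\frac12-\frac1q)_+,\ \frac{p'}2(t-\delta)\big\}&\text{if } p<\min(2,q),
\end{cases}\\
\beta&=\alpha-\min\big\{\Delta,\ a\min(1,v'\alpha)\big\}.
\end{split}
\end{equation}
The number $\alpha$ is the known univariate rate, see \cite{Vy08}. Let $t(\lambda)=\lambda/v'+(\delta-\lambda\eta)_+$. We call $t$ \emph{limiting} for $(p,\theta,q,\sigma)$ if $t=t(\lambda)$ for some $\lambda\in\{1,\delta/\eta,\Delta/a\}\cap(0,1]$. Quotients with denominator zero are omitted. There are at most three limiting values.

\begin{theorem}\label{besov}
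Let $1<p,\theta<\infty$, $1\le q,\sigma\le\infty$, and let $t>\delta_+$ be not limiting. Then
\[
c_n\big(\App:S^t_{p,\theta}B(\Omega)\to S^0_{q,\sigma}B(\Omega)\big)\asymp n^{-\alpha}(\log n)^{(d-1)\beta},\qquad n\ge3,
\]
unless $\theta<\sigma=2<p\le q$. In that case the lower bound remains true, and the upper bound holds with an additional factor $(\log\log n)^6$. If moreover $\alpha>1/2$, the lower bound improves by the factor $(\log\log n)^{1/p}$.
\end{theorem}

A Lebesgue space behaves like a Besov space with a suitable fine index, which may depend on the smoothness.

\begin{theorem}\label{lebesgue}
Let $1<p,\theta,q<\infty$. Put $\sigma_0=2$ if $p\ge\max(2,q)$ and $\sigma_0=q$ otherwise, and let $t>\delta_+$ be not limiting for $(p,\theta,q,\sigma_0)$. Define $\beta$ by \eqref{ab} with
\[
\sigma=q\quad\text{if }\alpha<t,\qquad\qquad \frac1\sigma=\frac12+\eta\,(1-2t)_+\quad\text{if }\alpha=t .
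\]
Then
\[
c_n\big(\App:S^t_{p,\theta}B(\Omega)\to L_q(\Omega)\big)\asymp n^{-\alpha}(\log n)^{(d-1)\beta},\qquad n\ge3,
\]
except that for $\theta<2<p=q$ our upper bound has an additional factor $(\log\log n)^6$.
\end{theorem}

\begin{remark}
(i) Let $\theta=p<2$, $q<2$ and $\max(0,\frac{1/p-1/q}{2/p-1})<t<\frac12$. Then $\alpha=t$ and $\beta=2t-2t/p$. This is the order conjectured in \cite{Ng}.

(ii) We do not treat $p,\theta\in\{1,\infty\}$ or the limiting values of $t$. The exact logarithmic factors in the exceptional cases also remain open.
\end{remark}

\subsubsection*{A comparison with Kolmogorov and approximation numbers}

\begin{corollary}\label{kol}
Let $1\le p,\theta\le\infty$ and $1<q,\sigma<\infty$. The statements of Theorem \ref{besov} for the quadruple $(q',\sigma',p',\theta')$ hold for $d_n(\App:S^t_{p,\theta}B(\Omega)\to S^0_{q,\sigma}B(\Omega))$.
\end{corollary}

Kolmogorov widths of intersections of mixed Besov classes in a Besov space are studied in \cite{Va26}, and part of Corollary \ref{kol} may overlap with that work.

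For the target $L_2(\Omega)=S^0_{2,2}B(\Omega)$ we have $a_n=d_n$. Hence, for $1<\theta<2\le p<\infty$ and all but finitely many $t>0$,
\[
a_n\asymp n^{-t}(\log n)^{(d-1)t},\qquad
\frac{a_n}{c_n}\asymp(\log n)^{(d-1)\min\{\frac1\theta-\frac12,\ p't(\frac1\theta-\frac1p)\}} .
\]
So integrability above $2$ is of no use to linear algorithms, while nonlinear algorithms profit from it when $t$ is small.

\section{Besov spaces with dominating mixed smoothness}\label{spaces}

Let $(\varphi_{\bar\nu})_{\bar\nu\in\N_0^d}$ be a tensor product smooth dyadic decomposition of unity. The space $S^t_{p,\theta}B(\re^d)$ is normed by the $\ell_\theta$-norm of the numbers $2^{t|\bar\nu|_1}\|\mathcal F^{-1}\varphi_{\bar\nu}\mathcal Ff\|_{L_p}$. The space on $\Omega$ is defined by restriction. For $t>0$ there is a bounded linear extension operator, see \cite[Section 1.2.8]{Tr}.

Expand $f$ in sufficiently smooth, compactly supported tensor wavelets, normalized in $L_\infty$, with coefficients $x_{\bar\nu,\bar m}$. By \cite[Theorem 2.12]{Vy06},
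\[
\|f\|_{S^t_{p,\theta}B}\asymp\Big\|\big(2^{|\bar\nu|_1(t-1/p)}\|x_{\bar\nu}\|_p\big)_{\bar\nu}\Big\|_\theta,\qquad
\|f\|_{L_q}\asymp\Big\|\Big(\sum x_{\bar\nu,\bar m}^2\chi_{\bar\nu,\bar m}\Big)^{1/2}\Big\|_{L_q}\quad(1<q<\infty),
\]
where $\chi_{\bar\nu,\bar m}$ is the indicator of a dyadic rectangle with sides $2^{-\nu_1},\dots,2^{-\nu_d}$.

On the level $|\bar\nu|_1=\mu$ we regard each $\bar\nu$ as a block. This leads to the identity
\[
id_\mu:\ \big(\re^{[b]\times[s]},\ s^{t-1/p}\|\cdot\|_X\big)\to Y_\mu,\qquad b\asymp(\mu+1)^{d-1},\quad s\asymp2^\mu .
\]
For the Besov target $\|x\|_{Y_\mu}=s^{-1/q}\|x\|_Y$. For the Lebesgue target $\|x\|_{Y_\mu}=\|(\sum_ix_i^2\chi_i)^{1/2}\|_{L_q}$. Here the rectangles have volume $2^{-\mu}$, lie in a fixed bounded set, and are disjoint within each block.

\begin{lemma}\label{blocks}
For all large $\mu$ we have $c_n(\App)\gtrsim c_n(id_\mu)$. If $n=\sum_\mu n_\mu$ with $n_\mu\in\N_0$, then $c_{n+1}(\App)\lesssim\sum_\mu c_{n_\mu+1}(id_\mu)$. The values of $b$ and $s$ in the two assertions may differ by constant factors. The same holds for $d_n$.
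\end{lemma}

\begin{proof}
For the first assertion use the wavelets supported inside $\Omega$, whose coefficients do not depend on the extension. For the second, extend $f$ linearly, keep the wavelets whose supports meet $\Omega$, and use the additivity of the $s$-numbers.
\end{proof}

The lemma, and hence Theorem \ref{besov}, applies without change to $S^{t_1}_{p,\theta}B(\Omega)\to S^{t_2}_{q,\sigma}B(\Omega)$ with $t_1>0$ and $t=t_1-t_2$. We shall also use the Jawerth--Franke embeddings \cite{HV}: for $1<u_1<q<u_2<\infty$,
\begin{equation}\label{JF}
S^{1/u_1-1/q}_{u_1,q}B(\Omega)\hookrightarrow L_q(\Omega)\hookrightarrow S^{1/u_2-1/q}_{u_2,q}B(\Omega).
\end{equation}

\section{Proofs}\label{proofs}

For integers $k,l$, a \emph{$(k,l)$-pattern} is a set consisting of $l$ coordinates in each of $k$ blocks. Restricting $k,l$ to integers changes $\Gamma_n$ only by a constant factor.

\subsection{Estimates from below for sequence spaces}

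As in Gluskin's method \cite{Gl}, we average over signed patterns. Before projecting them into the kernel of the information, we flatten the information coordinatewise and, if $p>w$, also blockwise.

Let $K\subset[b]$ be a uniformly random $k$-set. In each block $j$ choose a uniformly random $l$-set $S_j$, all choices being independent, and put $S=\bigcup_{j\in K}S_j$. Each coordinate belongs to $S$ with probability $\rho=kl/N$. If the variables $Z_j\ge0$ are independent, and independent of $K$, then
\begin{equation}\label{ros}
\E\Big(\sum_{j\in K}Z_j\Big)^U\lesssim\Big(\E\sum_{j\in K}Z_j\Big)^U+\E\sum_{j\in K}Z_j^U,\qquad U\ge1 .
\end{equation}
This is Rosenthal's inequality \cite{Ro}, combined with Hoeffding's comparison of sampling with and without replacement \cite[Theorem 4]{Ho}.

We also use \cite[Lemma 1]{CLM}: \emph{for every $n\times N$ matrix $A$ and $\tau>0$ there is a diagonal matrix $W$ with entries in $[0,1]$, at most $n/\tau$ diagonal entries being different from $1$, such that the orthogonal projection $\Pi$ onto the row space of $AW$ satisfies $\Pi_{ii}\le\tau$ for all $i$.}

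\begin{proposition}\label{lower}
Let $1<p,\theta<\infty$ and $1\le n\le N/2$. Let $\mathcal Y$ be $\re^{[b]\times[s]}$ with any lattice norm. Then
\[
c_{n+1}(id:X\to\mathcal Y)\gtrsim\frac{kl}{\Psi_n(k,l)\,\big(\E\|1_S\|_{\mathcal Y'}^{\theta'}\big)^{1/\theta'}} .
\]
In particular, $c_{n+1}(id:X\to Y)\gtrsim\Gamma_n$.
\end{proposition}

\begin{proof}
{\it Step 1. A random vector in the kernel.} Let $A$ be an $n\times N$ matrix, and suppose that $\|x\|_{\mathcal Y}\le c\|x\|_X$ on $\ker A$. Choose $W$ and $\Pi$ as above with $\tau=3/(2r)\le3/4$. Let $P$ be the coordinate projection onto $\{i:W_{ii}=1\}$. Its rank is at least $N/3$.

If $p\le w$, put $Q=I$. If $p>w$, let $Q$ be block diagonal, where $Q_j$ is the spectral projection of the $j$th diagonal block of $\Pi$ for the interval $[0,16\tau]$. In both cases ${\rm rank}(I-Q)\le n/(16\tau)=N/24$. The operator $B=W(I-\Pi)Q$ maps into $\ker A$, and
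\[
{\rm tr}(PB)\ge{\rm tr}\big(P(I-\Pi)\big)-{\rm rank}(I-Q)\ge N/12-N/24=N/24 .
\]
Let $y$ have independent random signs on $S$ and vanish elsewhere. Then
\begin{equation}\label{trace}
\frac{kl}{24}\le\rho\,{\rm tr}(PB)=\E\langle By,Py\rangle\le c\,\E\big(\|By\|_X\|1_S\|_{\mathcal Y'}\big).
\end{equation}
By H\"older's inequality it suffices to prove $\E\|Hy\|_X^\theta\lesssim\Psi_n(k,l)^\theta$ for $H=Q$ and $H=\Pi Q$. For any matrix $H$, the inequalities of Khintchine and Kahane give
\begin{equation}\label{KK}
\E\|Hy\|_X^\theta\lesssim\E\sum_j\Big(\sum_{i\in{\rm block}\,j}V_i^{p/2}\Big)^{\theta/p},\qquad V_i=\sum_{i'\in S}H_{ii'}^2 .
\end{equation}

{\it Step 2. The case $p\le w$.} Here $\|Qy\|_X=k^{1/\theta}l^{1/p}$. Let $H=\Pi$, and let $\bar V_j$ be the sum of the $V_i$ over block $j$. Then $\E\bar V_j\le\rho s\tau=\tau kl/b$. Write $\bar V_j=\sum_{j'\in K}Z_{jj'}$, where $Z_{jj'}$ is the contribution of $S_{j'}$. We have $\sum_jZ_{jj'}=\sum_{i\in S_{j'}}\Pi_{ii}\le\tau l$. Jensen's inequality and \eqref{ros} yield
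\[
\E\sum_j\bar V_j^U\lesssim\begin{cases}b\,(\tau kl/b)^U&\text{if }0<U\le1,\\ k\,(\tau l)^U&\text{if }U\ge1.\end{cases}
\]
If $p\le2$, the $j$th term in \eqref{KK} is at most $s^{\theta(1/p-1/2)}\bar V_j^{\theta/2}$, and we obtain the bound $\Phi_n(k,l)^\theta$. If $2<p\le\theta$, it is at most $\bar V_j^{\theta/p}$ because $V_i\le1$, and we obtain $k\,l^{\theta/p}$.

{\it Step 3. The case $p>w$.} For $H=Q$ we have $V_i\le1$. The sum of the $V_i$ over a block is at most $l$, and it vanishes outside $K$. So \eqref{KK} is $\lesssim k\,l^{\theta/p}$.

Let $H=\Pi Q$. Its $i$th row is $Q\Pi e_i$ and has squared Euclidean norm at most $\tau$. The part of this row in block $j'$ has squared norm at most
\[
\|Q_{j'}\Pi\|^2\,\|\Pi e_i\|_2^2\le16\tau^2 .
\]
Thus \eqref{ros} gives $\E V_i^{u/2}\lesssim(\rho\tau)^{u/2}+\rho\tau^{u-1}$ for $u\in\{w,p\}$. Since $\theta\le u\le p$, we conclude from \eqref{KK} that
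\[
\big(\E\|Hy\|_X^\theta\big)^{1/\theta}\lesssim b^{1/\theta}s^{1/u}\big((\rho\tau)^{u/2}+\rho\tau^{u-1}\big)^{1/u}.
\]
If $\rho\le\tau$, the right-hand side is $\lesssim\tau b^{1/\theta}(s\rho/\tau)^{1/u}\asymp r^{-1}b^{1/\theta}(kl/m)^{1/u}$. The better choice of $u$ gives $\Phi_n(k,l)$. If $\rho>\tau$, the choice $u=p$ gives a bound of order $b^{1/\theta}s^{1/p}\rho\le k^{1/\theta}l^{1/p}$.

Finally, for $\mathcal Y=Y$ we have $\|1_S\|_{Y'}=k^{1/\sigma'}l^{1/q'}$.
\end{proof}

\subsection{Estimates from above for sequence spaces}

\begin{lemma}\label{hoelder}
Suppose that $\|x\|_{\ell_{\sigma_1}^b(\ell_{q_1}^s)}\le L\|x\|_X$. Then
\[
\|x\|_Y\le\|x\|_X\,\max_{k,l}\frac{k^{1/\sigma}l^{1/q}}{\max\{k^{1/\theta}l^{1/p},\ L^{-1}k^{1/\sigma_1}l^{1/q_1}\}} .
\]
\end{lemma}

\begin{proof}
For every $\lambda\in[0,1]$, H\"older's inequality gives this bound with the denominator replaced by $(k^{1/\theta}l^{1/p})^{1-\lambda}(L^{-1}k^{1/\sigma_1}l^{1/q_1})^\lambda$. The logarithm of the quotient is affine in $\lambda$ and affine in $(\log k,\log l)$. So $\min_\lambda$ and $\max_{k,l}$ can be interchanged.
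\end{proof}

For $p>w$ we measure sums over small sets of coordinates. Sums of this kind, across different blocks, underlie the example in \cite{MR}. The first construction is explicit and works for long blocks. It places a Count-Min sketch \cite{CM} on each inner coordinate and lets the hash functions vary with that coordinate.

\begin{proposition}\label{hash}
Let $1\le q<p<\infty$. There is $C=C(p,q)$ such that for $s\ge b^C$ and $1\le n\le N$ some subspace of codimension at most $n$ satisfies
\[
\|x\|_{\ell_p^b(\ell_q^s)}\lesssim s^{1/q-1/p}\,m^{-1/p'}\,\|x\|_{\ell_1^b(\ell_p^s)} .
\]
\end{proposition}

\begin{proof}
Let $1/u=1/q-1/p$ and fix an integer $D>u$. The claim is trivial for $m<D$, so let $M=\lfloor m/D\rfloor\ge1$. By \cite{CW} there is a family $\mathcal H$ of at most $4b^2$ maps $[b]\to[M]$ such that any two distinct points collide under a proportion at most $1/M$ of them. Take $C=4D$. Then we can assign to each $\omega\in[s]$ a tuple $(h_1,\dots,h_D)\in\mathcal H^D$, using every tuple at most $2s/|\mathcal H|^D$ times. We impose the equations
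\[
\sum_{j\in J}x_j(\omega)=0\qquad\text{for every $\omega$ and every fibre $J$ of $h_1,\dots,h_D$.}
\]
There are at most $DMs\le n$ of them.

Let $x$ be a solution and $\xi_j=\|x_j\|_p$, normalized by $\sum\xi_j=1$. Let $K$ consist of $M$ blocks with the largest $\xi_j$. Since $\sum_{j\notin K}\xi_j^p\le M^{1-p}$, the other blocks obey the claimed bound.

Fix $j\in K$, $\omega\in[s]$ and $\iota\in[D]$. Let $J$ be the fibre of $h_\iota$ containing $j$, and put, with $0/0=0$,
\[
Z_{j\iota}(\omega)=|J\cap K|+M\sum_{j'\in J\setminus\{j\}}\xi_{j'},\qquad
V_{j\iota}(\omega)=\frac1{|J\cap K|}\sum_{j'\in J}\frac{|x_{j'}(\omega)|^p}{\xi_{j'}^{p-1}} .
\]
The equation for $J$ and H\"older's inequality give $|x_j(\omega)|\le M^{-1/p'}Z_{j\iota}(\omega)V_{j\iota}(\omega)^{1/p}$.

The number $Z_{j\iota}$ depends only on $h_\iota$, and its mean over $\mathcal H$ is at most $3$. So $\min_\iota Z_{j\iota}(\omega)>z$ holds for at most $2s(3/z)^D$ values of $\omega$. Hence $\|\min_\iota Z_{j\iota}\|_u\lesssim s^{1/u}$, and H\"older's inequality in $\omega$ gives
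\[
\|x_j\|_q^p\lesssim\big(s^{1/u}M^{-1/p'}\big)^p\sum_{\omega,\iota}V_{j\iota}(\omega).
\]
It remains to note that $\sum_{j\in K}\sum_{\omega,\iota}V_{j\iota}(\omega)\le D\sum_{j'}\xi_{j'}=D$.
\end{proof}

The second construction works for every block length. It combines unique-neighbour expansion, familiar from sparse recovery \cite{BGIKS}, with control of how the neighbours are distributed among the blocks. We say that a vector $\xi\ge0$ is \emph{admissible} for a family $\mathcal C$ of sets of coordinates if
\[
\xi_i\le\sum_{i'\in C\setminus\{i\}}\xi_{i'}\qquad\text{whenever } i\in C\in\mathcal C .
\]

\begin{lemma}\label{sparse}
Let $1<\theta<\infty$, $w<p<\infty$ and $0<\varepsilon\le1$. Let $0<n\le N/2$ be real, $k\in[b]$, $l\in[s]$ and $z=\max\{1,m/(kl)\}$. Put $\Lambda=1$ if $(s/l)^\varepsilon\le z$, and $\Lambda=(s/l)^\varepsilon$ otherwise. There is a family $\mathcal C$ of at most $n$ sets such that every admissible $\xi$ with $\xi\ge1$ on some $(k,l)$-pattern satisfies
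\[
\|\xi\|_X\gtrsim\Psi_n(k,l)/\Lambda .
\]
\end{lemma}

\begin{proof}
{\it Step 1. Construction.} Put $\varepsilon_1=\varepsilon/(4\theta')$ and $\gamma=\frac{1-1/p}{1/\theta-1/p}>1$. We shall fix a large integer $D_0$ and then a large constant $C_1$. Trivially $\|\xi\|_X\ge k^{1/\theta}l^{1/p}$, and
\begin{equation}\label{Phip}
\Phi_n(k,l)\le r^{-1/p'}(b/k)^{1/\theta-1/p}\,k^{1/\theta}l^{1/p}.
\end{equation}
So we may assume $b/k\ge C_1r^\gamma$, that is, $m/k\ge C_1r^{\gamma-1}$. In particular $n\ge m\ge C_1$.

Let $D=D_0\lceil\sqrt z\,\rceil$ if $\theta<2$, and $D=D_0$ if $\theta\ge2$. Put
\[
\nu=kl,\qquad M=\lfloor n/(2D)\rfloor\ge n/(4D),\qquad \kappa=4\nu D^2/m,\qquad h=\log(e^2rzs/l).
\]
Choose $D$ independent uniformly random maps $[b]\times[s]\to[M]$ and call their fibres cells. Cut each cell into as few pieces as possible of size at most $\lceil N/M\rceil\lesssim rD$. The pieces form $\mathcal C$. There are at most $2MD\le n$ of them.

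{\it Step 2. Expansion.} Since $b/k\le rzl$, the number of patterns is at most $(eb/k)^k(es/l)^{kl}\le e^{h\nu}$. Fix a pattern $T$, and expose the $\nu D$ values of the maps on $T$ one by one. Each repeats an earlier value of the same map with conditional probability at most
\[
\varphi=\nu/M\le8D_0z^{1/2}(k/m)(l/s).
\]
We have $k/m\le\min\{1/z,\,C_1^{-1}r^{1-\gamma}\}$. Therefore $16\varphi\le e^{-ch}$ with $c=\min(1,\gamma-1)/4$, if $C_1$ is large. The probability of at least $\nu D/4$ repetitions is at most $(16\varphi)^{\nu D/4}\le e^{-2h\nu}$, if $D_0\ge8/c$. Outside this event at least $\nu D/2$ cells contain exactly one point of $T$. We call them private.

For $J\subset[b]$ let $F(J)$ count the pairs $(i,C)$ in which $C$ is a private cell and $i\in C\setminus T$ lies in a block from $J$. Given the values on $T$, this is a sum of independent indicators with mean at most $|J|s\nu D/M\le\kappa|J|$. By the exponential Markov inequality, for fixed $\lambda>0$ the bound
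\begin{equation}\label{deg}
F(J)\le e^\lambda\kappa|J|+\frac{2h\nu+|J|\log(e^2b/|J|)}{\lambda}
\end{equation}
fails with probability at most $e^{-2h\nu}(e^2b/|J|)^{-|J|}$. The sum of these probabilities over all $J\ne\emptyset$ is at most $e^{-2h\nu}$.

We use two values of $\lambda$. The first is $\lambda_0=\varepsilon_1h$. The second is $\lambda_1=1$ if $\theta<2$, and $\lambda_1=1+\log z$ if $\theta\ge2$. Since $3e^{-h\nu}<1$, we can fix the maps so that every pattern has at least $\nu D/2$ private cells and satisfies \eqref{deg} for all $J$ and both values.

{\it Step 3. A dual vector.} Let $\xi$ be admissible and $\xi\ge1$ on $T$. In each private cell select the piece containing the point of $T$. Let $f_j$ count the incidences of the selected pieces with points of block $j$ outside $T$. Renumber the blocks so that $f_1\ge f_2\ge\cdots$. Then $f_1+\dots+f_j\le F([j])$ and $\sum_jf_j\lesssim\nu D^2r\asymp\kappa b$.

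Put $j_0=\nu/\max\{1,e^{\varepsilon_1h}\kappa\}\le\min(\nu,m)$. For $1\le j\le j_0$ we have $j\log(e^2b/j)\le h\nu$, because $b/\nu\le rz$. So \eqref{deg} with $\lambda_0$ gives
\[
\sum_{j\le j_0}f_j\le\nu+3\nu/\varepsilon_1\le\nu D/4,
\]
if $D_0\ge16/\varepsilon_1$. Discard the pieces involved in these incidences. At least $\nu D/4$ pieces remain. For $i\notin T$ let $o_i$ be the number of remaining pieces containing $i$, and let $o=0$ on $T$. Admissibility gives $\langle o,\xi\rangle\ge\nu D/4$, hence
\begin{equation}\label{dual}
\|\xi\|_X\ge\frac{\nu D}{4\|o\|_{X'}} .
\end{equation}
The entries of $o$ are at most $D$. Its blocks with $j\le j_0$ vanish. For $j>j_0$ the $j$th block has $\ell_1$-norm at most
\begin{equation}\label{fj}
f_j\le e^{\lambda_1}\kappa+\frac{\log(e^2b/j)}{\lambda_1}+\frac{2h\nu}{\lambda_1j}.
\end{equation}
For $U>1$, the $U$th powers of the last term have sum $\lesssim j_0E^U$ over $j>j_0$, where
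\[
E=\frac{h\nu}{\lambda_1j_0}=\frac h{\lambda_1}\max\{1,e^{\varepsilon_1h}\kappa\}.
\]

{\it Step 4. The case $z=1$.} Here $D=D_0$, $\lambda_1=1$, $\kappa\asymp\nu/m\ge1$, $\Lambda=(s/l)^\varepsilon$ and $E\lesssim\kappa(rs/l)^{2\varepsilon_1}$. Let $U=\theta'/p'>1$. Using $j_0\le b/r$ and $2\varepsilon_1U\le1$, we find
\[
\|o\|_{X'}^{\theta'}\lesssim\sum_{j>j_0}f_j^U\lesssim b\kappa^U+\frac brE^U\lesssim b\kappa^U(s/l)^{2\varepsilon_1U}.
\]
Now \eqref{dual} gives $\Lambda\|\xi\|_X\gtrsim\nu b^{-1/\theta'}(\nu/m)^{-1/p'}=\Phi_n(k,l)$.

{\it Step 5. The case $z>1$.} Here $\kappa\asymp1$ if $\theta<2$, and $\kappa\asymp1/z$ if $\theta\ge2$. In both cases the first two terms in \eqref{fj} are $\lesssim1+(\log(\kappa b/j))_+$. Only $O(\kappa b)$ of the $f_j$ are nonzero. Therefore
\[
\|o\|_{X'}^{\theta'}\le\sum_{j>j_0}f_j^{\theta'}\lesssim\kappa b+j_0E^{\theta'}\lesssim\nu\,(D^2r+E^{\theta'}).
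\]
We claim that $E\lesssim(D^2r)^{1/\theta'}\Lambda$. Note that $2\varepsilon_1(1+1/\varepsilon)\le1/\theta'$. If $\theta<2$, the claim follows from $E\lesssim(rzs/l)^{2\varepsilon_1}$ and $D^2\asymp z$. If $\theta\ge2$, we always have $E\lesssim(rs/l)^{2\varepsilon_1}$, which suffices when $\Lambda=(s/l)^\varepsilon$. If instead $s/l\le z^{1/\varepsilon}$, then $h/\lambda_1\lesssim\log(er)$ and $e^{\varepsilon_1h}\kappa\lesssim r^{\varepsilon_1}$, so that $E\lesssim r^{2\varepsilon_1}$. This proves the claim.

Consequently $\Lambda\|\xi\|_X\gtrsim\nu D(\nu D^2r)^{-1/\theta'}$. The right-hand side is of order $\sqrt{\nu m}\,b^{-1/\theta'}$ if $\theta<2$, and of order $\nu^{1/\theta}r^{-1/\theta'}$ if $\theta\ge2$. In both cases this is $\Phi_n(k,l)$.
\end{proof}

\subsection{Proof of the main results}

\noindent{\bf Proof of Theorem \ref{finite}.}
The lower bound is Proposition \ref{lower}. For the upper bound write $R(k,l)=k^{1/\sigma}l^{1/q}/\Psi_n(k,l)$.

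{\it Step 1. The case $p\le w$.} If $2<p\le\theta$, then $\Gamma_n=\|id\|$. Let $p\le2$. By \cite{PT}, every normed space $Z$ on $\re^N$ satisfies $c_{n+1}(id:Z\to\ell_2^N)\lesssim n^{-1/2}\E\|g\|_{Z'}$, where $g$ is a standard Gaussian vector.

If $\theta\le2$, we take $Z=X$ and obtain $\|x\|_2\lesssim n^{-1/2}b^{1/\theta'}s^{1/p'}\|x\|_X$ on a subspace of codimension at most $n$. If $\theta>2$, we use $\lfloor n/b\rfloor$ functionals in each block and obtain $\|x\|_{\ell^b_\theta(\ell^s_2)}\lesssim(n/b)^{-1/2}s^{1/p'}\|x\|_X$. For $n<b$ this inequality is trivial. In both cases Lemma \ref{hoelder} gives the bound $\Gamma_n$.

From now on let $p>w$. If $\sigma\le\theta$, then \eqref{Phip} with $k=b$ shows that $\Gamma_n=\|id\|$. So let $\sigma>\theta$.

{\it Step 2. The case $q<p$, $s\ge b^C$.} By Proposition \ref{hash} we may apply Lemma \ref{hoelder} with $(\sigma_1,q_1)=(p,q)$ and $L\asymp s^{1/q-1/p}m^{-1/p'}b^{1/\theta'}$. The quotient in that lemma is nondecreasing in $l$. For $l=s$ it is $\lesssim R(k,s)\le\Gamma_n$.

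{\it Step 3. The case $q<p$, $s$ arbitrary.} Let $k,l$ run through powers of two. Take the $l$th largest modulus in each block of $x$, and let $x^*(k,l)$ be the $k$th largest of these numbers. Then $|x|\ge x^*(k,l)$ on a $(k,l)$-pattern, and
\begin{equation}\label{star}
\|x\|_Y\le\sum_{k,l}k^{1/\sigma}l^{1/q}x^*(k,l).
\end{equation}
Put $\omega=\omega(k,l)=\Gamma_n/R(k,l)\ge1$, $\Sigma=1+\sum_{k,l}\omega^{-1/4}$ and $\varepsilon=(1/q-1/p)/6$. With $z=\max\{1,m/(kl)\}$ we have $\Psi_n(k,s)\le z(s/l)^{1/p}\Psi_n(k,l)$. Hence
\begin{equation}\label{omega}
\omega\ge R(k,s)/R(k,l)\ge(s/l)^{6\varepsilon}/z .
\end{equation}

For each pair $(k,l)$ apply Lemma \ref{sparse} with $\tilde n=n\omega^{-1/4}/\Sigma$ in place of $n$. Impose $\sum_{i\in C}x_i=0$ for all the resulting sets $C$. These are at most $n$ equations, and $|x|$ is admissible for each family.

The parameter in the lemma is now $\tilde z\ge z\tilde n/n$. If $\Lambda\ne1$, then $\Lambda=(s/l)^\varepsilon>\tilde z$, and \eqref{omega} gives $\omega\ge\Lambda^5\tilde n/n$. So in all cases $\Lambda\le\omega^{1/4}\Sigma$. Since $\Psi_{\tilde n}\ge(\tilde n/n)\Psi_n$, the term with index $(k,l)$ in \eqref{star} is
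\[
\lesssim\frac n{\tilde n}\,\Lambda\,R(k,l)\|x\|_X\le\Sigma^2\omega^{-1/2}\Gamma_n\|x\|_X .
\]
Therefore $c_{n+1}(id)\lesssim\Sigma^3\Gamma_n$. From \eqref{omega} and $z\le b$ we get $\Sigma\lesssim\log^2(2b)$.

It remains to show that $\Sigma\lesssim1$ off the lines in (b). We have $R=\max(R_p,R_w)$, where $R_u$ is defined with $r^{-1}b^{1/\theta}(kl/m)^{1/u}$ in place of $\Phi_n$. As a function of $(\log k,\log l)$, $\log R_u$ is the minimum of two affine functions with gradients
\[
(1/\sigma-1/\theta,\ 1/q-1/p)\qquad\text{and}\qquad(1/\sigma-1/u,\ 1/q-1/u).
\]
The line on which they agree cuts the parameter rectangle into at most two convex polygons. Off the lines in (b), neither gradient is orthogonal to this line or to a coordinate axis. So on each polygon $\log R_u$ decreases at least linearly with the distance from its maximizing vertex, at a rate depending only on the exponents. Summation over the lattice points gives $\Sigma\lesssim1$.

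{\it Step 4. The case $q\ge p$.} Use the families from Step 3 for block length $1$, with $m$ in place of $n$ and with $\varepsilon=1$. Then $\Lambda=1$, and $r$, $m$ and $\Psi_n(k,1)$ are unchanged. For each resulting set $C\subset[b]$ impose the vector equation $\sum_{j\in C}x_j=0$. These are at most $ms=n$ scalar equations.

By the triangle inequality, $\xi=(\|x_j\|_p)_j$ is admissible. As before we get $\|x\|_Y\le\|\xi\|_\sigma\lesssim\Sigma^3\Gamma_n\|x\|_X$, where $\Sigma$ now involves only $l=1$. Thus $\Sigma\lesssim\log(2b)$. Moreover $R(k,1)=R_w(k,1)$, since for $k\ge m$ both equal $k^{1/\sigma-1/\theta}$. The slopes of $\log R_w(k,1)$ are $1/\sigma-1/\theta$ and $1/\sigma-1/w$. Outside case (a) both are nonzero, and then $\Sigma\lesssim1$. \qed

\medskip\noindent{\bf Proof of Proposition \ref{log}.}
We use \eqref{trace} with $Q=I$ and $l=1$. Since $\|1_S\|_{Y'}=k^{1/2}$, it suffices to find $k$ with
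\begin{equation}\label{goal}
\E\|(I-\Pi)y\|_X\lesssim b^{1/\theta}(k/b)^{1/2}(\log b)^{-1/p}.
\end{equation}
For powers of two $k\le\sqrt b$ put
\[
\zeta_k=\frac1N\sum_{i,i'}\Pi_{ii'}^2\,\min\big\{(\Pi_{ii'}^2b/k)^{\theta/2-1},\ (\Pi_{ii'}^2b/k)^{p/2-1}\big\}.
\]
As $\theta<2<p$, we have $\sum_k\zeta_k\lesssim N^{-1}{\rm tr}\,\Pi\le1$. Fix $k$ with $\zeta_k\lesssim1/\log b$. Write $\Pi=H+\tilde H$, where $H$ contains the entries whose square exceeds $k/b$. Then
\[
\E\|Hy\|_X^\theta\le\E\|Hy\|_\theta^\theta\le\rho\sum|H_{ii'}|^\theta\le b(k/b)^{\theta/2}\zeta_k .
\]
Khintchine's inequality and \eqref{ros} give
\[
\E\|\tilde Hy\|_p^p\lesssim N\rho^{p/2}+\rho\sum|\tilde H_{ii'}|^p\le b(k/b)^{p/2}\big(s^{1-p/2}+\zeta_k\big).
\]
Together with $\|\tilde Hy\|_X\le b^{1/\theta-1/p}\|\tilde Hy\|_p$, $\|y\|_X=k^{1/\theta}$, $k\le\sqrt b$ and $s\ge b$, this proves \eqref{goal}. \qed

\medskip\noindent{\bf Proof of Theorem \ref{besov}.}
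{\it Step 1. One level.} For large $\mu$ the block length $s$ exceeds any fixed power of $b$. With $k=b/K$ and $l=s/T$ we claim that
\begin{equation}\label{level}
s^\delta\Gamma_n\asymp\max_{\substack{1\le K\le b\\1\le T\le s}}b^{-\Delta}K^\Delta T^\delta\min\{1,r^{1/v'}K^{-a}T^{-\eta}\}
=\min_{0\le\lambda\le1}r^{\lambda/v'}s^{(\delta-\lambda\eta)_+}b^{-\min(\Delta,\lambda a)} .
\end{equation}
For $p\le w$ the first relation is the definition of $\Gamma_n$. Let $p>w$. If $q\ge p$, then $R(k,l)\le R(k,1)=R_w(k,1)$, which gives the claim with $v=2$. If $q<p$, then \eqref{omega} shows that $R(k,l)\le R(k,s)=R_p(k,s)$, because $z>1$ forces $l,z\le b$. This gives the claim with $v=p$. The second relation follows by the minimax argument of Lemma \ref{hoelder}.

{\it Step 2. The worst level.} Let $n$ be large, and consider the levels with $bs\ge2n$ and $\mu\le L\log n$, where $L$ is a large constant. On these levels $b\asymp(\log n)^{d-1}$, so up to constants we may regard $b$ as fixed. Then $s=nr/b$. Put
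\[
g(r)=\min_{0\le\lambda\le1}\ r^{t(\lambda)-t}\,(n/b)^{-t+(\delta-\lambda\eta)_+}\,b^{-\min(\Delta,\lambda a)},\qquad g^*=\max_{r\ge1}g(r).
\]
Outside the exceptional case, Theorem \ref{finite} and \eqref{level} give $c_{n+1}(id_\mu)\asymp g(r)$.

The logarithm of the expression in $g$ is convex in $\lambda$ and affine in $\log r$. So we may interchange maximum and minimum. The supremum over $r$ is finite exactly when $t(\lambda)\le t$. It is then attained at $r=1$, and its value is nonincreasing in $\lambda$. The function $t(\lambda)$ is strictly increasing, and the optimal choice is the largest $\lambda_*\le1$ with $t(\lambda_*)\le t$. Solving for $\lambda_*$ shows that
\begin{equation}\label{lstar}
\alpha=t-(\delta-\lambda_*\eta)_+,\qquad\lambda_*=\min(1,v'\alpha),\qquad g^*=n^{-\alpha}b^\beta .
\end{equation}
The choice $\lambda=0$ shows that a maximizing $r$ is bounded by a power of $n$. So $g^*$ is attained, up to a constant, on one of our levels. Lemma \ref{blocks} gives the lower bound.

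{\it Step 3. Summation.} The minimum defining $g$ is attained at one of $\lambda=0,1,\delta/\eta,\Delta/a$. As $t$ is not limiting, $g$ is the minimum of at most four nonconstant power functions. Hence $\sum_\mu(g(r)/g^*)^{1/2}\lesssim1$, where $r=r(\mu)$.

On the levels from Step 2 take $n_\mu=\lceil n(g(r)/g^*)^{1/2}\rceil$. Since $\Gamma_{n_\mu}\le(n/n_\mu)\Gamma_n$, their total error is $\lesssim\sum_\mu(g(r)g^*)^{1/2}\lesssim g^*$. Measure the lower levels completely. On the higher levels take $n_\mu=0$. Their norms are $\lesssim2^{-\mu(t-\delta_+)}\mu^{d-1}$, and the sum of these is $\lesssim g^*$ if $L$ is large. We have used $O(n)$ functionals, so Lemma \ref{blocks} gives the upper bound.

In the exceptional case Theorem \ref{finite} costs a factor $\log^6(2b)\asymp(\log\log n)^6$. For $\alpha>1/2$ the improved lower bound is Proposition \ref{log}, applied on a level with $r\asymp1$. \qed

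\medskip\noindent{\bf Proof of Corollary \ref{kol}.}
The dual of $id_\mu$ has the same $s$-numbers as the operator $id_\mu$ for the quadruple $(q',\sigma',p',\theta')$ and the same $t$. So the preceding proof applies, with Lemma \ref{blocks} for $d_n$. \qed

\medskip\noindent{\bf Proof of Theorem \ref{lebesgue}.}
{\it Step 1. The case $\alpha<t$.} By \eqref{lstar} this means $\delta>\lambda_*\eta$. In particular $q>p$ and $v=2$. Moreover
\[
\lambda_*=\min\Big\{1,\frac{t-\delta}{1/2-\eta}\Big\},\qquad\alpha=t-\delta+\lambda_*\eta .
\]
Apply Theorem \ref{besov} to the two Besov spaces in \eqref{JF}, with $u_1,u_2$ close to $q$. The difference $t-\delta$ does not change, the inequality $\delta>\lambda_*\eta$ persists, and the smoothness stays non-limiting. Both targets therefore give the order claimed with $\sigma=q$.

{\it Step 2. The case $\alpha=t$, estimate from below.} By the Cauchy--Schwarz and H\"older inequalities,
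\[
\|1_S\|_{Y_\mu'}\lesssim s\,\Big\|\Big(\sum_{i\in S}\chi_i\Big)^{1/2}\Big\|_{L_{q'}} .
\]
Given $K$, the inner sum at a fixed point is a sum of $k$ independent indicators, each of mean at most $l/s$. If $kl\ge s$, its $U$th moment is $\lesssim(kl/s)^U$ for every fixed $U$. So Proposition \ref{lower} and Lemma \ref{blocks} give
\[
c_{n+1}(\App)\gtrsim s^{-t+1/p}\,\frac{(kl/s)^{1/2}}{\Psi_n(k,l)}\qquad\text{if } kl\ge s,\ r\ge2 .
\]

We choose the patterns as follows.
\begin{itemize}
\item The pair $(1,s)$ gives $s^{-t}\min\{1,r^{1/v'}b^{-a}\}$, unless $q=p>2$. In that case the same bound follows from Proposition \ref{lower} with $k=l=1$, since then $\|1_S\|_{Y_\mu'}\asymp s^{1/p}$.
\item If $p\ge2$, the pair $(b,s)$ gives $s^{-t}b^{1/2-1/\theta}$.
\item If $p<2$, the pair $(b,\lceil s/b\rceil)$ gives $s^{-t}b^{1/p-1/\theta}\min\{1,r^{1/2}b^{-\eta}\}$.
\end{itemize}
Insert $s=nr/b$ and optimize in $r$. The first item becomes $(n/b)^{-t}b^{-a\min(1,v't)}$. The other two become $(n/b)^{-t}b^{-\Delta}$, with $\sigma$ as in the theorem. The larger of these bounds is $n^{-t}b^\beta$.

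{\it Step 3. The case $\alpha=t$, estimate from above.} If $p\ge2$, then $q\le p$. We use $S^0_{\max(q,2),2}B(\Omega)\hookrightarrow L_q(\Omega)$ and Theorem \ref{besov}. Its exceptional case occurs only for $\theta<2<p=q$.

Let $p<2$. Then $q\le2$ and $t\ne1/2$. For $\lambda\in[0,1]$ with $\lambda\eta\ge\delta$ put $1/u=1/p-\lambda\eta$. Then $q\le u\le2$, and so $\|x\|_{Y_\mu}\lesssim s^{-1/u}\|x\|_u$. From \eqref{level} with target $\ell_u^b(\ell_u^s)$ we get
\[
c_{n+1}(id_\mu)\lesssim(n/b)^{-t}\,r^{\lambda/2-t}\,b^{-f(\lambda)},\qquad
f(\lambda)=\min\{1/\theta-1/p+\lambda\eta,\ \lambda a\}.
\]
If $t>1/2$, take $\lambda=1$. The bound decreases geometrically along the levels, starting from $n^{-t}b^\beta$.

If $t<1/2$, then $2t\eta>\delta$, because $t$ is not limiting. So all $\lambda$ near $2t$ are allowed. The function $f$ is affine on $[0,1]$: the difference of its two entries equals $(a-\eta)(1-\lambda)$ if $\theta\le2$, and is negative if $\theta>2$. Denote its slope by $c$. Then the bound reads
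\[
n^{-t}b^\beta\,(rb^{-2c})^{\lambda/2-t}.
\]
With one value $\lambda<2t$ and one value $\lambda>2t$ we get geometric decay on both sides of $r=b^{2c}$. In both cases the summation in Step 3 of the proof of Theorem \ref{besov} completes the argument. \qed

\end{document}
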